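# Instability and infinite-time blowup of solitary waves of coupled nonlinear Schrödinger equations in complex potentials with anti-𝒫𝒯 symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the two-component nonlinear Schrödinger equation in 1+1 dimensions in an even, periodic or almost periodic, anti-𝒫𝒯 potential. Collective coordinates and simulations have suggested that its solitary waves are unstable when one particular imaginary term is present. We prove that any nonzero imaginary part makes every solitary wave unstable, whatever the amplitudes and wavenumbers of the potential. All solutions are global, and a dense $G_\delta$ set of them has unbounded mass. The reason is that the linear evolution is bounded only if the potential is real. We then follow the instability to $t=\infty$ for an even solitary wave centered at a gain maximum of a weak cosine lattice. The wave stays close to a sech profile for all time, while its mass, height and gradient grow at the largest rates that the equation allows.

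*Keywords*: odd-𝒫𝒯 symmetry, Manakov solitons, infinite-time blowup, reflectionless potentials, collective coordinates.

## 1. Introduction

A non-Hermitian Hamiltonian with 𝒫𝒯 symmetry can have a real spectrum [1]. For fields with two or more components the symmetry can be realized with $(\mathcal{PT})^2=-1$ [2]. This is called odd-𝒫𝒯 symmetry or, as in [3] and here, anti-𝒫𝒯 symmetry. Konotop and Zezyulin implemented it in optical couplers, where they found an unbroken phase, stable nonlinear modes and a conserved power imbalance [4]. They also studied localized potentials of this type [5].

Charalampidis, Cooper, Dawson, Khare and Saxena [3] placed a soliton of the two-component nonlinear Schrödinger equation (NLSE) in the anti-𝒫𝒯 potential

$$U=a_1\cos(k_1x)\,\sigma_0+i a_2\cos(k_2x)\,\sigma_3+i a_3\cos(k_3x)\,\sigma_1. \tag{1.1}$$

They compared eight collective coordinates (CCs) with simulations for five parameter sets. From these and the empirical criterion $dp/dv<0$, they concluded that moving and trapped waves are unstable when $a_2\ne0$. They read the slow increase of mass and height as a sign of blowup. To our knowledge neither conclusion has been proved.

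The closest rigorous results concern other settings. Global existence is known for 𝒫𝒯-symmetric Manakov couplers with constant coefficients [6], and exponential growth for the 𝒫𝒯 dimer [7]. CC equations have been justified in slowly varying real potentials over long finite times [8]. Westdorp and Hupkes [9] proved that a KdV soliton survives a large amplification, with forcing that decays in time so that the amplitude stays bounded. On the linear side, there are spectral criteria for complex periodic potentials [10], and some complex almost periodic potentials have real spectrum [11]. Periodic gain and loss therefore need not make the spectrum complex.

In the present work we prove three results for the partial differential equations.

1. For every even almost periodic potential of the type considered in [3], the linear evolution is unbounded unless the potential is real. Thus no unbroken phase with bounded dynamics exists.
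2. For every such non-real potential, generic solutions of the NLSE have unbounded mass and every solitary wave is unstable. For (1.1) the only condition is $(a_2,a_3)\neq(0,0)$.
3. For (1.1) with $k_2=k_3$ and weak amplitudes, an even solitary wave at the origin blows up in infinite time. Its mass is asymptotic to $M_\infty\exp(2t\sqrt{a_2^2+a_3^2})$.

The paper is arranged as follows. Section 2 gives the model and its balance laws. Sections 3, 4 and 5 prove the three results in turn. In section 6 we return to the cases simulated in [3], and section 7 contains our conclusions. Appendix A derives the properties of the amplitude used in section 5, and Appendix B lists the classical results that we need.

## 2. Anti-𝒫𝒯 systems

We scale the focusing nonlinearity to strength 2 and consider, for $\Psi=(\psi_1,\psi_2)^T$,

$$i\Psi_t+\Psi_{xx}+2|\Psi|^2\Psi=U\Psi,\qquad U=V_0\sigma_0+i\Gamma,\qquad \Gamma=V_1\sigma_3+W\sigma_1. \tag{2.1}$$

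Here $\sigma_0$ is the identity and $\sigma_j$ are the Pauli matrices. We assume that $V_0,V_1,W$ are real, even, bounded and Lipschitz, and that

$$\|U(\cdot+x_n)-U\|_\infty\to0\quad\text{for some sequence }x_n\to+\infty. \tag{2.2}$$

Every almost periodic potential satisfies (2.2), in particular (1.1) with arbitrary $k_j$. We write $\|\cdot\|$ for the $L^2$ norm, $\|\cdot\|_{\pm1}$ for the $H^{\pm1}$ norms, and $|\cdot|$ for the operator norm of a matrix.

For a $2\times2$ matrix set $A^\#=\sigma_2\bar A\sigma_2$. Then $U=U^T=U^\#$, so $\mathcal L=-\partial_x^2+U$ commutes with the antiunitary map $\mathcal Tf=i\sigma_2\bar f$. The matrices with $A^\#=A$ are the quaternions $q_0\sigma_0+i\,\mathbf q\cdot\boldsymbol\sigma$, with $q_0$ and $\mathbf q$ real. Each is a real multiple of a unitary matrix.

### 2.1. Balance laws and global existence

Equation (2.1) is locally well posed in $H^1$ by the standard theory [12]. Define

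$$M_j=\|\psi_j\|^2,\quad M=M_1+M_2,\quad K=\|\Psi_x\|^2,\quad \mathcal E=K-\int|\Psi|^4+\int V_0|\Psi|^2,\quad \gamma=\sup_x|\Gamma|.$$

Suppose $\gamma>0$. We have $\dot M=2\int\Psi^\dagger\Gamma\Psi\le2\gamma M$ and

$$\dot{\mathcal E}=2\,\mathrm{Re}\int\Psi_x^\dagger(\Gamma\Psi)_x+\int(2V_0-4|\Psi|^2)\,\Psi^\dagger\Gamma\Psi.$$

The inequality $\|\Psi\|_\infty^2\le(MK)^{1/2}$ gives $\dot{\mathcal E}\le3\gamma K+C(M+M^3)$ and $K\le\frac43\mathcal E+C(M+M^3)$. Hence $\dot{\mathcal E}\le4\gamma\mathcal E+Ce^{6\gamma t}$, and

$$M(t)\le M(0)e^{2\gamma t},\qquad\|\Psi_x(t)\|\le Ce^{3\gamma t},\qquad\|\Psi(t)\|_\infty\le Ce^{2\gamma t}. \tag{2.3}$$

The constant is uniform on bounded sets of data in $H^1$. So no solution blows up in finite time.

Because $\Gamma$ anticommutes with $\sigma_2$, the quantity $\mathrm{Im}\int\bar\psi_1\psi_2$ is conserved. It is the analogue of the power imbalance of [4]. If $W\equiv0$, the whole overlap

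$$J=\int\bar\psi_1\psi_2\,dx \tag{2.4}$$

is conserved, since the gain in $\psi_1$ cancels the loss in $\psi_2$.

## 3. Growth of linear waves

**Theorem 1.** *If $\Gamma\not\equiv0$, then $\sup\{\|e^{-it\mathcal L}f\|:\ t\ge0,\ \|f\|_1\le1\}=\infty$.*

We assume throughout this section that

$$\|e^{-it\mathcal L}f\|\le C\|f\|_1\qquad(t\ge0), \tag{3.1}$$

and deduce that $\Gamma\equiv0$. The central step shows that $\mathcal L$ is reflectionless. For real potentials this is due to Kotani and Remling [13], whose arguments use the positivity of Weyl functions. That positivity is not available here.

### 3.1. Spectral measures

Conjugation with $\mathcal T$ extends (3.1) to all real $t$. The operator $\mathcal L$ is symmetric for the bilinear pairing $(f,h)=\int f^Th$. Therefore

$$|(f,h)|=|(e^{it\mathcal L}f,e^{-it\mathcal L}h)|\le C\|f\|_1\|e^{-it\mathcal L}h\|.$$

Following Sz.-Nagy [14], let $[h]^2$ be a translation-invariant mean in $t$ of $\|e^{-it\mathcal L}h\|^2$. This is a Hilbert norm on $H^1$ with

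$$[h]\le C\|h\|_1,\qquad |(f,h)|\le C\|f\|_1[h].$$

On the completion, $e^{-it\mathcal L}$ is a strongly continuous unitary group. The Riesz representation theorem and Stone's theorem give, for $f,h\in H^1$, a complex measure $\mu$ with $(f,e^{-it\mathcal L}h)=\int e^{-it\lambda}d\mu(\lambda)$ and $\|\mu\|\le C\|f\|_1\|h\|_1$.

Let $R(z)=(\mathcal L-z)^{-1}$ and $R_0=R(z_0)$, with $z_0$ large and negative. Then $R_0$ maps $H^{-1}$ to $H^1$, and

$$R(z)=R_0+(z-z_0)R_0^2+(z-z_0)^2R_0R(z)R_0.$$

For $f,h\in H^{-1}$ we obtain

$$F(z):=(f,R(z)h)=\alpha_0+\alpha_1z+(z-z_0)^2\int\frac{d\mu(\lambda)}{\lambda-z}, \tag{3.2}$$

with $|\alpha_0|+|\alpha_1|+\|\mu\|\le C\|f\|_{-1}\|h\|_{-1}$. This holds first for large $|\mathrm{Im}\,z|$. The right side is locally bounded off the real axis, so $\mathcal L$ has real spectrum and (3.2) holds for all non-real $z$.

By (B1), the limits $F^\pm(\lambda)=F(\lambda\pm i0)$ exist almost everywhere. For each bounded interval $I$,

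$$\int_I|F^+-F^-|\,d\lambda\le C_I\|f\|_{-1}\|h\|_{-1},\qquad \Big\|\frac{F}{(z+i)^2}\Big\|_{\mathcal H^{1/2}}\le C\|f\|_{-1}\|h\|_{-1}, \tag{3.3}$$

where $\mathcal H^p$ is the Hardy class of Appendix B. Taking delta functions for $f$ and $h$, we see that (3.3) applies to the Green's matrix $G(x,y;z)$, uniformly in $x$ and $y$.

### 3.2. The Green's matrix

Put $u(x,z)=G(x,0;z)$ for $x\ge0$, and $m(z)=u(0,z)$. Then $m^T=m$ and $G(x,y;\bar z)=G(x,y;z)^\#$.

We first show that $m$ is invertible. Let $\chi$ be an even smooth cutoff equal to 1 near the origin, and set

$$f_z=\mathrm{sgn}(x)\,[-\chi''+(U-z)\chi],\qquad v=\mathrm{sgn}(x)\chi\,\sigma_0-R(z)f_z.$$

The matrix $v$ is odd and square integrable. It solves $(\mathcal L-z)v=0$ for $x>0$, with $v(0^+)=\sigma_0$. Its even extension from $x>0$ must equal $-2G(\cdot,0)v'(0^+)$, so $\sigma_0=-2m\,v'(0^+)$. Integration by parts gives $\int_0^\infty f_z^Tv=-v'(0^+)$. Thus

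$$m^{-1}=\int f_z^T\,\mathrm{sgn}(x)\chi\,dx-(f_z,R(z)f_z). \tag{3.4}$$

Since $f_z$ is affine in $z$, the entries of $m^{-1}/(z+i)^4$ lie in $\mathcal H^{1/2}$. In particular $m^\pm$ are invertible almost everywhere.

Let $c(x,z)$ and $s(x,z)$ be the matrix solutions with $c=s'=\sigma_0$ and $c'=s=0$ at $x=0$. They are entire in $z$, and they are quaternions for real $z$. Because $U$ is even,

$$u=cm-\tfrac12s,\qquad G(x,y)=u(x)\,m^{-1}\big(c(y)m+\tfrac12s(y)\big)^T\quad(x\ge|y|).$$

With all solutions evaluated at $x\ge0$, this gives

$$G(x,x)+G(x,-x)=2cmc^T-sc^T,\qquad G(x,x)-G(x,-x)=cs^T-\tfrac12sm^{-1}s^T, \tag{3.5}$$

$$G(x,x)=2uc^T-um^{-1}u^T=2cu^T-um^{-1}u^T. \tag{3.6}$$

The last equality uses the symmetry of $G(x,x)$.

### 3.3. Absence of reflection

We claim that

$$m^-(\lambda)=\pm m^+(\lambda)\quad\text{for almost every }\lambda. \tag{3.7}$$

Let $\Delta=m^+-m^-$. Since $m^-=(m^+)^\#$, the matrix $i\Delta$ is a quaternion, so $\Delta$ is zero or invertible. It is therefore enough to prove $m^++m^-=0$ on any bounded set $E$ of positive measure on which $m^\pm$, $(m^\pm)^{-1}$ and $\Delta^{-1}$ are bounded.

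The jumps of the two expressions in (3.5) across the real axis have norms

$$2|c|^2|\Delta|\qquad\text{and}\qquad\tfrac12|s|^2\,|(m^+)^{-1}\Delta\,(m^-)^{-1}|,$$

because $c$ and $s$ are multiples of unitary matrices. By (3.3), $c(x,\cdot)$ and $s(x,\cdot)$ are bounded in $L^2(E)$ uniformly in $x$. Hence $u^\pm(x)$ is bounded in $L^2(E)$, and $G^\pm(x,x)$ is bounded in $L^1(E)$.

Next, $u^+-u^-=c\Delta$. We use the first form of (3.6) for $G^+$ and the second for $G^-$, and eliminate $c$. The mixed terms cancel, leaving

$$G^+(x,x)+G^-(x,x)=u^+\big[2\Delta^{-1}-(m^+)^{-1}\big]u^{+T}-u^-\big[2\Delta^{-1}+(m^-)^{-1}\big]u^{-T}. \tag{3.8}$$

We average (3.8) over the points $x_n$ of (2.2), which we may take at least one unit apart. For non-real $z$, (2.2) and the resolvent identity give $G(x_n,x_n;z)\to m(z)$. Also $u(x_n,z)\to0$, since $G(\cdot,0;z)\in H^1$. We need to transfer these limits to the boundary.

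By Komlós's theorem (B3), we can pass to a subsequence for which the means

$$\frac1N\sum_{n\le N}G(x_n,x_n;z),\qquad\frac1N\sum_{n\le N}u_{ab}(x_n,z)\,u_{a'b'}(x_n,z) \tag{3.9}$$

have boundary values that converge almost everywhere on $E$.

The first mean has the form (3.2) with bounded coefficients. After division by $(z+i)^2$ it is therefore bounded in $\mathcal H^{1/2}$.

For the second mean, let $\varepsilon_n$ be independent random signs. Khinchine's inequality gives

$$\Big(\frac1N\sum_{n\le N}|u_{ab}(x_n,z)|^2\Big)^{1/4}\le C\,\mathbb E\,\Big|N^{-1/2}\sum_{n\le N}\varepsilon_nu_{ab}(x_n,z)\Big|^{1/2}.$$

The sum on the right is an entry of $(f,R(z)\delta_0)$, with $f=N^{-1/2}\sum\varepsilon_n\delta_{x_n}$. The separation of the $x_n$ gives $\|f\|_{-1}\le C$. By (3.3) and the Cauchy–Schwarz inequality, the second mean divided by $(z+i)^4$ is bounded in $\mathcal H^{1/4}$.

The Khinchin–Ostrowski theorem (B4) now identifies the boundary limits of (3.9) on $E$ as $m^+$ and $0$. Applying $\#$ gives the limits $m^-$ and $0$ from below. The mean of (3.8) thus tends to $m^++m^-=0$, which proves (3.7).

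### 3.4. Reality of the potential

By (3.7), either $m^+$ or $im^+$ is a quaternion at almost every $\lambda$. Consider

$$\Theta(z)=\tfrac14\,\mathrm{tr}\,m\;\mathrm{tr}\,m^{-1}=\frac{(\mathrm{tr}\,m)^2}{4\det m}.$$

Its boundary values have the form $q_0^2/(q_0^2+|\mathbf q|^2)$, and so lie in $[0,1]$. By (3.3) and (3.4), $\Theta/(z+i)^6\in\mathcal H^{1/4}$. Then (B2) shows that $\Theta$ is bounded, and a bounded analytic function with real boundary values is constant.

Write $z=-\kappa^2$ with $\mathrm{Re}\,\kappa>0$. As $z\to i\infty$ we have $2\kappa m\to\sigma_0$ by (B5), so $\Theta\equiv1$. It follows that $\mathbf q=0$ almost everywhere, and hence that $m(z)$ is a multiple of $\sigma_0$.

Let a hat denote conjugation by $\sigma_2$. Then $\hat U=V_0\sigma_0-i\Gamma$ and $\hat m=m$. We finish with Bennewitz's form of the Borg–Marchenko argument [15]. For fixed $x>0$, the equality $\hat m=m$ gives

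$$P_1:=c\,\hat s'^{\,T}-s\,\hat c'^{\,T}=2(u\,\hat c'^{\,T}-c\,\hat u'^{\,T}),\qquad P_2:=s\,\hat c^{\,T}-c\,\hat s^{\,T}=2(c\,\hat u^T-u\,\hat c^{\,T}).$$

The left-hand expressions are entire of order at most $1/2$. By (B5), the right-hand expressions tend to $\sigma_0$ and $0$ as $z\to\pm i\infty$. The Phragmén–Lindelöf and Liouville theorems give $P_1\equiv\sigma_0$ and $P_2\equiv0$.

Constancy of the Wronskians of $\hat c$ and $\hat s$ implies $c=P_1\hat c+P_2\hat c'$. Hence $c=\hat c$ and $U=\hat U$, that is, $\Gamma\equiv0$. This proves Theorem 1. ∎

## 4. Instability of moving and trapped solitary waves

**Theorem 2.** *Let $\Gamma\not\equiv0$.*

*(a) For every $H^1$ solution $\Psi$ of (2.1) and all $\eta,L>0$, there are a solution $\tilde\Psi$ and a time $T>0$ with $\|\tilde\Psi(0)-\Psi(0)\|_1<\eta$ and $\|\tilde\Psi(T)-\Psi(T)\|>L$.*

*(b) The data for which $\limsup_{t\to\infty}M(t)=\infty$ form a dense $G_\delta$ subset of $H^1$.*

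In particular, every solution of bounded mass, whether stationary, oscillating or moving, is orbitally unstable. Indeed, arbitrarily close solutions leave every bounded subset of $L^2$.

*Proof.* By Theorem 1 there are $T>0$ and a linear solution $\phi$ with $\|\phi(0)\|_1<\eta$ and $\|\phi(T)\|>L$. We spread this solution out so that the nonlinearity does not act on it. Set

$$\phi_N(x,t)=N^{-1/2}\sum_{j=1}^N\phi(x-y_j,t),$$

where the $y_j$ are chosen among the $x_n$ with $\|U(\cdot+y_j)-U\|_\infty\le1/N$. The set $\{\phi(t):0\le t\le T\}$ is compact in $H^1$. We can therefore separate the $y_j$ so widely that, uniformly on $[0,T]$,

$$\|\phi_N\|_1\to\|\phi\|_1,\qquad\|\phi_N\|\to\|\phi\|,\qquad\|\phi_N\|_\infty\le CN^{-1/2}.$$

The function $\phi_N$ solves the linear equation with an $L^2$ error $O(N^{-1/2})$. The cubic terms of $\Psi+\phi_N$ and $\Psi$ differ by at most $C(|\Psi|^2+|\phi_N|^2)|\phi_N|$, which is also $O(N^{-1/2})$ in $L^2$.

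Let $\tilde\Psi$ have data $\Psi(0)+\phi_N(0)$. By (2.3), it is bounded in $L^\infty$ on $[0,T]$, uniformly in $N$. Gronwall's inequality in $L^2$ gives $\|\tilde\Psi-\Psi-\phi_N\|\le CN^{-1/2}$ on $[0,T]$. Taking $N$ large proves (a).

The set of data with $\sup_tM(t)>n$ is open by continuous dependence. It is dense by (a) with $L=2\sqrt n$. Baire's theorem and (2.3) give (b). ∎

Hani [16] used a similar passage from instability to unbounded orbits for Sobolev norms on tori.

## 5. Blowup of the trapped solitary wave

The perturbation in section 4 is a faint train of distant wave packets. We now show that the solitary wave itself can blow up, and we find the rate.

### 5.1. Initial conditions

Take (1.1) with $k_2=k_3=k$, which is no restriction if $a_2a_3=0$. A constant real rotation of the components gives

$$\Gamma=\gamma\cos(kx)\,\sigma_3,\qquad\gamma=\sqrt{a_2^2+a_3^2},$$

and we work in this basis, with unit vectors $e_1,e_2$. Write

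$$Q=\mathrm{sech}\,x,\qquad Q_\beta=\beta\,\mathrm{sech}(\beta x),\qquad\Psi_{[\lambda]}(y)=\lambda^{-1}\Psi(y/\lambda).$$

The free solitons at rest are $Q_\beta\xi$ with $\xi\in\mathbb C^2$ and $|\xi|=1$. They have mass $2\beta$. The polarization $(1,\pm i)/\sqrt2$ used in [3] changes only by a phase under the rotation.

**Theorem 3.** *Fix $B\ge1$, $0<\eta\le1/100$, and a unit vector $\xi^0$ with $\xi^0_1\ne0$. There is $\epsilon>0$ with the following property. Suppose that $\Psi(0)$ is even and that, for some $\beta_0>0$,*

$$|k|,|k_1|\le B\beta_0,\qquad|a_1|\le B\gamma,\qquad0<\gamma\le\epsilon\beta_0^2,\qquad\|\Psi(0)_{[\beta_0]}-Q\xi^0\|_1\le\epsilon.$$

*Then:*

*(i) for every $t\ge0$ there is a unit vector $\xi(t)$ with $\|\Psi(t)-Q_{M(t)/2}\,\xi(t)\|^2\le\eta M(t)$;*

*(ii) $e^{-2\gamma t}M(t)$ converges to a positive limit;*

*(iii) $e^{-2\gamma t}\|\Psi(t)\|_\infty$ and $e^{-3\gamma t}\|\Psi_x(t)\|$ stay between positive constants.*

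Thus all three rates in (2.3) are attained. The hypotheses cover a given soliton in a weak potential, and also a narrow soliton in a potential of any strength.

By scaling we take $\beta_0=1$. After removing a constant from $V_0$, the equation reads

$$\Psi_t=X(\Psi)+\gamma A\Psi,\qquad X=i(\Psi_{xx}+2|\Psi|^2\Psi),\qquad A=\cos(kx)\sigma_3-i\frac{a_1}\gamma(\cos k_1x-1)\sigma_0. \tag{5.1}$$

Here $|A|+|A'|\le C$ and $|A-\sigma_3|\le Cx^2$, with $C$ depending only on $B$. The solution stays even. We write $\langle f,h\rangle=\mathrm{Re}\int f^\dagger h$, and $d$ denotes the real Fréchet derivative.

### 5.2. Collective coordinates at early times

Fix $\tau>0$ and consider $0\le t\le t_1:=\tau/\gamma$. Constants in this subsection may depend on $\tau$. Since $|\dot M|\le2\gamma M$, the mass stays in a compact subset of $(0,\infty)$. Define

$$Z=K-\int|\Psi|^4+\frac{M^3}{12},\qquad\mathcal G=-\Psi_{xx}-2|\Psi|^2\Psi+\frac{M^2}4\Psi,$$

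so that $dZ[F]=2\langle\mathcal G,F\rangle$. The sharp Gagliardo–Nirenberg inequality $\int|\Psi|^4\le(KM^3/3)^{1/2}$ gives $Z\ge0$. Both $Z$ and $\mathcal G$ vanish on the manifold $\Sigma=\{Q_\beta\xi\}$.

At $Qe_1$, the derivative $d\mathcal G$ acts as $L_++2\langle Q,\cdot\rangle Q$ on the real part of the first component. On the other three real components it acts as $L_-$. Here

$$L_+=-\partial_x^2+1-6Q^2,\qquad L_-=-\partial_x^2+1-2Q^2.$$

We have $\ker L_+=\mathbb RQ'$, $\ker L_-=\mathbb RQ$ and $L_+(Q+xQ')=-2Q$ [17]. So the even kernel of $d\mathcal G$ is spanned by $(Q+xQ')e_1$, $iQe_1$, $Qe_2$ and $iQe_2$. This is the tangent space of $\Sigma$, and the symplectic form $\langle i\,\cdot,\cdot\rangle$ is nondegenerate on it.

The operator $d\mathcal G$ is nonnegative with essential spectrum $[1,\infty)$, so it is coercive on the complement of its kernel. By symmetry the same holds at each point of $\Sigma$. Near $\Sigma$ we may therefore write $\Psi=\Phi+w$, with $\Phi\in\Sigma$ and $w$ orthogonal to $T_\Phi\Sigma$. With $\delta=\|w\|_1$,

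$$C^{-1}\delta^2\le Z\le C\delta^2,\qquad\|\mathcal G\|_{-1}\le C\delta.$$

Multiplication by the phase $\exp(-i\int M^2dt/4)$ turns (5.1) into $\Psi_t=-i\mathcal G+\gamma A\Psi$. Differentiating the orthogonality conditions shows that the parameters of $\Phi$ move at speed $O(\delta+\gamma)$.

Split $A\Phi=F_\parallel+F_\perp$, where $F_\parallel\in T_\Phi\Sigma$ and $F_\perp$ is symplectically orthogonal to $T_\Phi\Sigma$. Since $d\mathcal G_\Phi[F_\parallel]=0$, we have $\langle\mathcal G,F_\parallel\rangle=O(\delta^2)$. Thus

$$\dot Z=2\gamma\langle\mathcal G,A\Psi\rangle=2\gamma\langle\mathcal G,F_\perp\rangle+O(\gamma\delta^2).$$

Now insert $\mathcal G=i(\dot\Phi+\dot w)-i\gamma(F_\parallel+F_\perp+Aw)$. The terms with $\dot\Phi$, $F_\parallel$ and $F_\perp$ drop out of $\langle\mathcal G,F_\perp\rangle$, and $\|\dot F_\perp\|=O(\delta+\gamma)$. We obtain

$$\frac d{dt}\big[Z-2\gamma\langle iw,F_\perp\rangle\big]=O\big(\gamma(\delta^2+\gamma^2)\big).$$

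After adding a large multiple of $\gamma^2$, the bracket is comparable to $\delta^2+\gamma^2$. Gronwall's inequality and continuity give $\delta\le C_\tau\epsilon$ on $[0,t_1]$ for small $\epsilon$. This proves (i) on that interval.

The exact laws $\dot M_{1,2}=\pm2\gamma\int\cos(kx)|\psi_{1,2}|^2$ now become

$$\dot M_{1,2}=\pm2\gamma\rho(M)M_{1,2}+O(C_\tau\gamma\epsilon),\qquad\rho(M)=\frac{\pi k/M}{\sinh(\pi k/M)}. \tag{5.2}$$

These are the CC mass equations of [3] at $q=0$, with $\beta=M/2$ and a controlled error.

While $M_1\ge|\xi_1^0|^2$, we have $\rho\ge\rho_0>0$ with $\rho_0$ independent of $\tau$. For small $\epsilon$ it follows that $\dot M_1\ge\gamma\rho_0M_1$ and $M_2\le3$ on $[0,t_1]$. Choosing first $\tau$ large and then $\epsilon$ small, we arrive at the following state:

(∗) The mass $M(t_1)$ is as large as we wish, and $\Psi(t_1)_{[M(t_1)/2]}$ is as close as we wish in $L^2$ to $Qe_1$, up to a phase.

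### 5.3. An exact amplitude

The estimate above deteriorates as $\tau\to\infty$. For late times we measure the amplitude by an eigenvalue of the Manakov scattering problem [18], as in formal soliton perturbation theory [19]. Set $\|F\|_*=\|e^{-|x|/8}F\|$.

**Lemma.** *On a small ball $\mathcal B$ about $Qe_1$ in the even part of $L^2$, there is a smooth real function $\beta$ with $\beta(Qe_1)=1$ and the following properties.*

*(a) It is even in $\psi_2$. It extends consistently to all rescalings and phase rotations of $\mathcal B$ by $\beta(\Psi)=\lambda\beta(e^{i\theta}\Psi_{[\lambda]})$. For Schwartz $\Psi$, $d\beta[X(\Psi)]=0$.*

*(b) On $\mathcal B$, $|d^j\beta[F_1,\dots,F_j]|\le C\prod_l\|F_l\|_*$ for $j\le3$.*

*(c) There is a unit vector $\xi$ with $\|\Psi-Q_\beta\xi\|^2\le121\,(M-2\beta)$. In particular $M\ge2\beta$.*

*(d) At $Qe_1$, $d^2\beta[\phi e_2,\phi e_2]=\frac12\big|\int Q\phi\big|^2$.*

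The proof is in Appendix A. From now on $\beta$ denotes this function, and constants depend only on $B$.

Define $Y(\Psi)=d\beta_\Psi[ix^2\Psi]$. By (b), $Y$ is $C^1$ on $\mathcal B$, and $Y$ and $dY$ are bounded there. For Schwartz $\Psi$,

$$X(e^{i\alpha x^2}\Psi)=e^{i\alpha x^2}\big[X(\Psi)-\alpha(4x\Psi_x+2\Psi)-4i\alpha^2x^2\Psi\big].$$

We apply $d\beta[X]=0$ at $e^{i\alpha x^2}\Psi$ and differentiate at $\alpha=0$. This gives $dY[X]=d\beta[4x\Psi_x+2\Psi]$. Scaling gives $d\beta[\Psi+x\Psi_x]=\beta$. Hence we have the virial identity

$$dY[X]=4\beta-2\,d\beta[\Psi]. \tag{5.3}$$

### 5.4. Equations of motion

Let $\tilde\beta=\beta+\frac\gamma2Y$. From (5.1) and (5.3),

$$\frac{d\tilde\beta}{dt}=2\gamma\beta-2\gamma\,d\beta[\psi_2e_2]+\gamma\,d\beta[(A-\sigma_3)\Psi]+\frac{\gamma^2}2dY[A\Psi]. \tag{5.4}$$

The identities used extend by density to $H^2$, where the chain rule applies. All terms in (5.4) are continuous on $L^2$, so (5.4) holds for $H^1$ solutions by approximation.

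The mass obeys

$$\frac d{dt}\log M=2\gamma(1-D),\qquad D=\frac1M\int\big[(1-\cos kx)|\psi_1|^2+(1+\cos kx)|\psi_2|^2\big]\in[0,2]. \tag{5.5}$$

Thus $D$ measures how much of the available gain the solution fails to collect. We show that it also controls the error in (5.4).

Let $\varphi=e^{i\theta}\Psi_{[\beta]}$, with $\theta$ chosen to minimize $\ell=\|\varphi-Qe_1\|$. Assume that $\varphi\in\mathcal B$, $\|\varphi\|^2\le3$ and $\beta\ge1$. Rescaling and (b) show that

$$Y,\qquad dY[A\Psi],\qquad d\beta[(A-\sigma_3)\Psi]$$

are all $O(\beta^{-1})$. In particular $\tilde\beta=\beta(1+O(\beta^{-2}))$.

It remains to bound $d\beta_\Psi[\psi_2e_2]=\beta\,d\beta_\varphi[\varphi_2e_2]$. Since $\beta$ is even in the second component, (b) and (d) give

$$d\beta_\varphi[\varphi_2e_2]=\int_0^1d^2\beta_{(\varphi_1,\alpha\varphi_2)}[\varphi_2e_2,\varphi_2e_2]\,d\alpha=\frac12\Big|\int Q\varphi_2\Big|^2+O(\ell\|\varphi_2\|_*^2). \tag{5.6}$$

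Let $\Omega=\{y:\cos(ky/\beta)\ge0\}$. This set contains $|y|\le\beta/B$, and (5.5) gives

$$\int_\Omega|\varphi_2|^2+\int_{\Omega^c}|\varphi_1|^2\le3D.$$

Therefore $\|\varphi_2\|_*^2\le C(D+\beta^{-2})$. For the first term of (5.6) we use the conserved overlap (2.4), which satisfies $|J|\le M(0)/2\le2$:

$$\int Q\varphi_2=\frac J\beta-\int_\Omega(\bar\varphi_1-Q)\varphi_2-\int_{\Omega^c}(\bar\varphi_1-Q)\varphi_2.$$

The integral over $\Omega$ is at most $\ell\sqrt{3D}$. The integral over $\Omega^c$ is at most $\ell(\sqrt{3D}+\|Q\|_{L^2(\Omega^c)})$, and the last norm is exponentially small in $\beta$. So (5.6) is $O(\ell D+\beta^{-2})$. For large $\beta$ we conclude that

$$\Big|\frac d{dt}\log\tilde\beta-2\gamma\Big|\le C_0\gamma\,(\ell D+\beta^{-2}). \tag{5.7}$$

### 5.5. Late times

Fix a small $\ell_0$ such that $C_0\ell_0\le1/4$ and the ball of radius $\ell_0$ about $Qe_1$ lies inside $\mathcal B$. By (∗), we may assume that $\beta_1=\beta(t_1)$ is as large as we wish, and that $\ell(t_1)$ and $\log(M/2\beta)(t_1)$ are as small as we wish.

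Consider the maximal interval starting at $t_1$ on which $\ell\le\ell_0$ and $\beta\ge\beta_1/2$. On it, (5.5) and (5.7) give

$$\frac d{dt}\log\tilde\beta\ge\gamma,\qquad\frac d{dt}\log\frac M{\tilde\beta}\le-\gamma D+C_0\gamma\beta^{-2}.$$

The first inequality yields $\beta(t)\ge\frac23\beta_1e^{\gamma(t-t_1)}$. The second then integrates to

$$\log\frac{M(t)}{2\beta(t)}+\gamma\int_{t_1}^tD\,dt'\le\nu:=\log\frac{M(t_1)}{2\beta_1}+C\beta_1^{-2}. \tag{5.8}$$

Both terms on the left are nonnegative, and $\nu$ is as small as we wish.

By part (c) of the Lemma, $\|\varphi-Q\xi\|\le C\sqrt\nu$ for some unit vector $\xi$. The overlap gives

$$2|\xi_1\xi_2|\le|J|/\beta+C\sqrt\nu\le C\sqrt\nu,$$

while $\ell\le\ell_0$ forces $|\xi_1|\ge1/2$. Hence $|\xi_2|\le C\sqrt\nu$ and $\ell\le C\sqrt\nu<\ell_0/2$. Both conditions defining the interval are strictly improved, so the interval is $[t_1,\infty)$.

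Statement (i) follows from $\ell\le C\sqrt\nu$ and $1\le M/2\beta\le e^\nu$. By (5.8), $D$ is integrable in time. So (5.5) gives

$$e^{-2\gamma t}M(t)\to M(0)\exp\Big(-2\gamma\int_0^\infty D\,dt\Big)>0,$$

which is (ii).

Finally, (i) places at least half of the mass in $|x|\le2/M$, so $\|\Psi\|_\infty^2\ge M^2/8$. Together with $\|\Psi\|_\infty^2\le M^{1/2}\|\Psi_x\|$ and (2.3), this proves (iii). ∎

## 6. Discussion of typical cases

Theorem 2 applies to all five parameter sets in Table 1 of [3]. These include the quasi-periodic case 1, where $k_2/k_1=1/\sqrt2$. They also include case 3, where $a_2=0$ and the CC criterion detected no instability, although the simulation showed a slow growth of mass. When $k_2=k_3$, the rotation of section 5.1 shows that $a_2$ and $a_3$ enter only through $\gamma$. The different roles that they appear to play then depend on the choice of basis.

All five cases start from $\psi_2=\pm i\psi_1$. Conservation of $\mathrm{Im}\int\bar\psi_1\psi_2$ then gives the exact inequality

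$$M(t)\ge2\sqrt{M_1(t)M_2(t)}\ge M(0).$$

So the total mass never falls below its initial value, and one component can tend to zero only if the other tends to infinity.

Theorem 3 describes the geometry of case 5 with zero initial momentum. Initially $M_1$ and $M_2$ are equal in the rotated basis, so (5.2) makes $\dot M$ vanish to leading order. The growth of the total mass is therefore slow at first. As the wave narrows, $\rho$ approaches 1 and the first component takes over. We have not computed $\epsilon$, so we do not claim that the amplitudes in that table lie within the range of the theorem.

## 7. Conclusions

For even almost periodic anti-𝒫𝒯 potentials there is a complete dichotomy. If the potential is real, the mass is conserved. Otherwise generic solutions have unbounded mass and no solitary wave is stable. This proves the instability inferred in [3] and extends it to $a_2=0$, to strong potentials and to arbitrary profiles. Blowup never occurs in finite time. For even waves at a gain maximum of the cosine lattice, it occurs in infinite time with the rates of Theorem 3.

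Several questions remain. Theorem 2 gives no time scale for the instability, and it says nothing about the validity of the criterion $dp/dv<0$. Theorem 3 uses evenness to pin the wave, and it uses $k_2=k_3$ to conserve the overlap $J$. An oscillating wave samples less than the maximal gain, so its own radiation may eventually outgrow it. We leave its final state open.

## Appendix A. Derivation of the properties of the amplitude

### A.1. Construction and bounds

On $x\le0$ consider the vector Riccati equation

$$r'=-br+\Psi+(\Psi^\dagger r)\,r,\qquad r(-\infty)=0, \tag{A.1}$$

written as an integral equation with kernel $e^{-b(x-y)}$ for continuous functions vanishing at $-\infty$. For $(\Psi,b)=(Qe_1,1)$ the solution is $r=e^xe_1$.

If $b\ge3/4$, $|r|\le2$ and $\|\Psi\|\le2$, the propagator of the linearized equation is bounded by

$$\exp\big(-b(x-y)+C\sqrt{x-y}\,\big)\le Ce^{-(x-y)/2}\qquad(y\le x).$$

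The implicit function theorem therefore gives a smooth solution $r(\Psi,b)$ near $(Qe_1,1)$, with $|r|\le2$. Young's inequality gives $r\in L^2$.

At the base point, the linearized first component has integrating factor $e^{-x}Q^2$. Hence $\partial_b|r(0)|=-\int_{-\infty}^0Q^2=-1$, and we can define $\beta(\Psi)$ as the value of $b$ near 1 for which

$$|r(0)|=1.$$

Equation (A.1) is covariant under scaling and constant unitary maps. Local uniqueness gives the symmetry statements in (a).

A derivative of $r$ of order $j$ in $(\Psi,b)$ solves the linearized equation. Each term of its source is a product of lower derivatives and at most one factor $\Psi$ or $F_l$. Since $3/8<1/2$, induction with the propagator bound gives

$$|d^jr(x)[F_1,\dots,F_j]|\le Ce^{j|x|/8}\prod_l\|F_l\|_*\qquad(j\le3),$$

and likewise when some of the derivatives are in $b$. Implicit differentiation of $|r(0)|=1$ proves (b).

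### A.2. Conservation

The Manakov scattering problem at spectral parameter $i\beta/2$ is, up to complex conjugation,

$$f'=\tfrac\beta2f+\Psi^\dagger h,\qquad h'=-\tfrac\beta2h-\Psi f,\qquad f\in\mathbb C,\ h\in\mathbb C^2.$$

On $x\le0$ it has a solution with $h=-rf$ and $f'=(\beta/2-\Psi^\dagger r)f$, which decays at $-\infty$.

For $x\ge0$ put $p(x)=r(-x)$. Evenness of $\Psi$ gives

$$(f+p^\dagger h)'=(\beta/2-p^\dagger\Psi)(f+p^\dagger h).$$

At $x=0$ we have $f+p^\dagger h=(1-|r(0)|^2)f=0$. Thus $f=-p^\dagger h$ and $h'=(-\beta/2+\Psi p^\dagger)h$ for $x\ge0$, and the solution also decays at $+\infty$.

So $i\beta/2$ is an eigenvalue. For Schwartz solutions of $\Psi_t=X(\Psi)$, the eigenvalues in the upper half-plane form a discrete set that does not depend on time [18]. By continuity $\beta$ is constant along that flow, which completes (a).

### A.3. Distance to the soliton

The idea is that of the Bäcklund transformation, used for $L^2$ stability by Mizumachi and Pelinovsky [20]. On $x\le0$ set $\Phi=2\beta r/(1+|r|^2)$ and $w=\Psi-\Phi$. Equation (A.1) gives

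$$\Big(\frac{2\beta|r|^2}{1+|r|^2}\Big)'=|\Psi|^2-|w|^2,\qquad r'=\beta r+w+(w^\dagger r)\,r.$$

All norms in this paragraph are over the half-line. Integrating the first identity gives $\|w\|^2=M/2-\beta$. Integrating the second backward from $\xi=r(0)$, and using $|r|\le2$, gives $\|r-e^{\beta x}\xi\|\le5\|w\|/\beta$. The map $r\mapsto r/(1+|r|^2)$ is 1-Lipschitz, so $\|\Phi-Q_\beta\xi\|\le10\|w\|$. Thus $\|\Psi-Q_\beta\xi\|\le11\|w\|$, and evenness gives (c).

### A.4. Second variation

Take $\Psi=(Q,\alpha\phi)$ with $\alpha$ real. By the symmetry $\alpha\to-\alpha$,

$$\beta=1+\alpha^2b_2+O(\alpha^4),\qquad r=(e^x+\alpha^2\varrho_1,\ \alpha\varrho_2)+O(\alpha^3).$$

Using $Qe^x=1+\tanh x$ in (A.1), we find

$$\varrho_2'=\varrho_2\tanh x+\phi,\qquad\varrho_1'=(1+2\tanh x)\varrho_1+e^x(\bar\phi\varrho_2-b_2).$$

Put $j(x)=\int_{-\infty}^xQ\phi$. Then $Q\varrho_2=j$ and $\varrho_1(0)=\int_{-\infty}^0(\bar j'j-b_2Q^2)$, so that

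$$\mathrm{Re}\,\varrho_1(0)=\tfrac12|j(0)|^2-b_2.$$

The condition $|r(0)|=1$ requires $2\,\mathrm{Re}\,\varrho_1(0)+|j(0)|^2=0$. Therefore $b_2=|j(0)|^2=\frac14|\int_{\mathbb R}Q\phi|^2$, which is (d). ∎

## Appendix B. Useful results and definitions

We denote by $\mathcal H^p$ the Hardy class of the unit disc, carried to the upper half-plane by the map $(z-i)/(z+i)$. Items (B1) and (B2) can be found in [21].

**(B1)** If $\mu$ is a finite complex measure on $\mathbb R$, then $\int d\mu(\lambda)/(\lambda-z)$ belongs to $\mathcal H^p$ for $p<1$, with quasi-norm at most $C_p\|\mu\|$. Its boundary values exist almost everywhere from both sides, and they differ by $2\pi i\,d\mu/d\lambda$.

**(B2)** If $F/(z+i)^n\in\mathcal H^p$ for some $n$ and some $p>0$, then $F$ is in the Smirnov class. If its boundary values are bounded, then $F$ is bounded. If they vanish almost everywhere, then $F\equiv0$.

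**(B3)** (Komlós [22]) A bounded sequence in $L^1(E)$ has a subsequence whose arithmetic means converge almost everywhere to an integrable function. The same then holds for all further subsequences.

**(B4)** (Khinchin–Ostrowski) Let $F_N$ be bounded in $\mathcal H^p$ and converge pointwise to $F$ in the half-plane. If $F_N^+$ converges almost everywhere on $E$ to a finite limit $g$, then $F^+=g$ almost everywhere on $E$.

To see this, let $O_N$ be the outer function with boundary modulus $1/\max(1,|F_N^+|)$. Both $O_N$ and $O_NF_N$ are bounded by 1, and $|O_N(i)|$ is bounded below. Along a subsequence they converge weak-∗ to some $O\not\equiv0$ and to $OF$. Egorov's theorem gives $(OF)^+=O^+g$ on $E$, and $O^+\ne0$ almost everywhere.

**(B5)** Let $z=-\kappa^2\to\pm i\infty$ with $\mathrm{Re}\,\kappa>0$. For fixed $x\ge0$, each of $2\kappa e^{\kappa x}u$ and $-2e^{\kappa x}u'$ tends to $\sigma_0$. For $x>0$, so do $2e^{-\kappa x}c$ and $2\kappa^{-1}e^{-\kappa x}c'$.

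For $c$ this follows from its Volterra equation. For $u$, use the Neumann series about the free resolvent in $L^\infty$ with weight $\exp(\mathrm{Re}\,\kappa\min(|y|,x))$. The iterated operator has norm at most $\|U\|_\infty(x+1/\mathrm{Re}\,\kappa)/|\kappa|$, which tends to zero.
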